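\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Homogeneous planar functions in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ and every prime $p$ that is large in terms of $n$, we prove that each homogeneous planar function over $\F_{p^n}$ is of Dembowski--Ostrom type. Feng proved this for $n=2$. We also show that a planar function $f$ is quadratic as soon as $f(\lambda x)=\lambda^2f(x)$ holds for more than $C(n)p^n$ pairs $(\lambda,x)\in\F_p\times\F_{p^n}$, or $f$ has degree at most two on more than $C(n)p^{n-2}$ concurrent lines.
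\end{abstract}

\maketitle

\section{Introduction}
Write $q=p^n$, where $p$ is an odd prime. One says that $f:\F_q\to\F_q$ is {\it planar} when $x\mapsto f(x+t)-f(x)$ is bijective for every $t\ne0$, and {\it homogeneous} when there is a positive integer $d$ with $f(\lambda x)=\lambda^df(x)$ for all $\lambda\in\F_p$, $x\in\F_q$. The functions
\[
\sum_{0\le i\le j\le n-1}a_{ij}x^{p^i+p^j},\qquad a_{ij}\in\F_q,
\]
are said to be of {\it DO type}. Under an identification of $\F_q$ with $\F_p^n$, they are the maps whose coordinates are quadratic forms. We call $f$ {\it quadratic} if it is the sum of such a map and an $\F_p$-affine map.

Dembowski and Ostrom \cite{DO} introduced planar functions to describe certain projective planes, and the planar functions of DO type correspond to commutative semifields \cite{CH}. The Dembowski--Ostrom conjecture asserts that every planar function is quadratic. It is true over prime fields \cite{gluck,hiramine,rs}. It fails for $p=3$, where the Coulter--Matthews monomials \cite{CM} are homogeneous counterexamples.

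For $p>3$, most of the progress concerns monomials, which are a very special kind of homogeneous function. Planar monomials are classified for $n=2,3,4$ in \cite{coulter,BCV,CL}, and for exponents up to about $q^{1/4}$ in \cite{zieve}. Beierle and Beyne \cite{BB} settled the degrees $n=2^k$ for $p>5$ by means of a general degree bound. The result closest to ours is that of Feng \cite{feng}: every homogeneous planar function over $\F_{p^2}$ is equivalent to $x^2$. We treat homogeneous functions in every degree $n$, and we need much less than homogeneity.

\begin{thm}\label{thm_main}
For each $n$ there is a constant $C=C(n)$ with the following property. Let $p>C$ be a prime, $q=p^n$, and let $f$ be a planar function over $\F_q$.
\begin{enumerate}
\item If $f$ is homogeneous, then $f$ is of DO type.
\item If $f(\lambda x)=\lambda^2f(x)$ for more than $Cq$ pairs $(\lambda,x)\in\F_p\times\F_q$, then $f$ is quadratic.
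\item If some point of $\F_q$ lies on more than $Cp^{n-2}$ affine $\F_p$-lines on which $f$ has degree at most two, then $f$ is quadratic.
\end{enumerate}
\end{thm}

Every function satisfies the equation in (2) for the $q$ pairs with $\lambda=1$, so a nonquadratic planar function can exceed this trivial count only by a bounded factor. In particular, a single identity $f(\lambda x)=\lambda^2f(x)$, with $\lambda\in\F_p^*$ of order greater than $C$, forces $f$ to be quadratic. We do not compute $C(n)$, so the theorem says nothing about small primes, which Feng's theorem does cover when $n=2$. Nor do we prove the Dembowski--Ostrom conjecture for arbitrary planar functions; see Remark \ref{rem_end}.

As in \cite{gluck,rs,feng}, the starting point is the exact value of the character sums attached to $f$. In place of ovals and Segre's theorem we use two new steps. Section 3 shows that the graph of any planar function lies on an $n$-dimensional variety of bounded degree. Section 4 studies a finite cover of affine space determined by the secant lines of such a variety. The two are combined in Section 5.

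\section{Preliminaries}
Fix $n\ge2$, the case $n=1$ being known. We assume that $p$ is large in terms of $n$ and that $f$ is planar over $\F_q=\F_p^n$. Constants implied by $O$ and $\gg$ depend only on $n$, and ``bounded'' has the same meaning. Put $N=2n$, write points of $\A^N$ as $y=(x,w)$ with $x,w\in\A^n$, and let
\[
D=\{(x,f(x)):x\in\F_p^n\}\subset\F_p^N .
\]
We often use the fact that an affine variety of dimension $k$ and degree $\mu$ has at most $\mu p^k$ points over $\F_p$.

Let $\omega$ be a primitive $p$-th root of unity, $\eta$ the Legendre symbol, $\chi=\eta^n$, and $\gamma=\sum_{x\in\F_p}\omega^{x^2}$. For a function $h$ on $\F_p^N$ and $u=(b,a)\in\F_p^n\times\F_p^n$ we put $\widehat h(u)=\sum_yh(y)\omega^{u\cdot y}$. Sets are identified with their indicator functions. We have $\widehat D(0)=q$, and $\widehat D(b,0)=0$ for $b\neq0$. If $a\ne0$, then $|\widehat D(u)|^2=q$ by planarity, and by \cite{KSW} we can write $\widehat D(u)=\epsilon(u)\gamma^n\omega^{g(u)}$ with $\epsilon(u)=\pm1$ and $g(u)\in\F_p$. Galois conjugation gives
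\begin{equation}\label{eqn_walsh}
\widehat D(\lambda u)=\chi(\lambda)\epsilon(u)\gamma^n\omega^{\lambda g(u)},\qquad \lambda\in\F_p^*,\ a\ne0.
\end{equation}
Define $\Phi$ on $\F_p^N$ by $\widehat\Phi(u)=\gamma^{2n}\omega^{g(u)}$ if $a\ne0$, and $\widehat\Phi(u)=0$ if $a=0$.

\begin{lemma}\label{lem_secant}
Let $r\in\F_p\setminus\{0,1\}$.
\begin{enumerate}
\item The number of $(y,y')\in D^2$ with $(1-r)y+ry'=z$ is $1+\chi(r(1-r))\Phi(z)$.
\item $\Phi$ vanishes on $D$. Off $D$ it takes only the values $\pm1$, each $(q^2-q)/2$ times.
\item No three points of $D$ are collinear, and $\Phi((1-r)y+ry')=\chi(r(1-r))$ for distinct $y,y'\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The count in (1) has Fourier transform $\widehat D((1-r)u)\widehat D(ru)$. This is $q^2$ at $u=0$, and \eqref{eqn_walsh} gives
\begin{equation}\label{eqn_prod}
\widehat D((1-r)u)\widehat D(ru)=\chi(r(1-r))\widehat\Phi(u),\qquad u\ne0.
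\end{equation}
This proves (1). By planarity, a sum $y+y'$ of points of $D$ determines the unordered pair $\{y,y'\}$. So for $r=1/2$ the count is $1$ on $D$, and $0$ or $2$ elsewhere. Together with $\widehat\Phi(0)=0$, this gives (2). For $z\in D$ the only representation in (1) is now $y=y'=z$, and (3) follows.
\end{proof}

Let $v_p$ be the valuation with $v_p(p)=1$, and let $[z]\in\Z_p^N$ be the Teichm\"uller lift of $z\in\F_p^N$. The next lemma is a form of the estimate behind the degree bound of \cite{BB}. We need the valuation itself, and not only divisibility by $p$.

\begin{lemma}\label{lem_div}
If $P\in\Z_p[y_1,\dots,y_N]$, then
\[
v_p\Big(\sum_{z\in D}P([z])\Big)\ge\frac n2-\frac{\deg P}{p-1}.
\]
\end{lemma}
\begin{proof}
We may take $P$ to be a monomial with exponents at most $p-1$. Let $t\in\F_p$. For $1\le i\le p-2$ we have $\sum_{u\ne0}[u]^{-i}\omega^{ut}=G_i[t]^i$, where the Gauss sum $G_i$ has valuation $i/(p-1)$ by Stickelberger's theorem. Also $p-\sum_u\omega^{ut}=p[t]^{p-1}$. Hence $P([z])$, multiplied by a constant of valuation $\deg P/(p-1)$, is a $\Z_p$-linear combination of the characters $\omega^{u\cdot z}$. Every $\widehat D(u)$ has valuation at least $n/2$.
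\end{proof}

Finally we recall the extraction of Frobenius roots, familiar from the theory of test ideals \cite{BMS}. Let $E$ be a power of $p$. Each $\Theta\in\F_p[y]$ has a unique expression
\[
\Theta=\sum_{\alpha\in\{0,\dots,E-1\}^N}y^\alpha\,\Theta_\alpha^E,\qquad\deg\Theta_\alpha\le(\deg\Theta)/E.
\]
For $z\in\F_p^N$ let $\mathfrak m_z^{[E]}=((y_1-z_1)^E,\dots,(y_N-z_N)^E)$. Locally at $z$, this ideal is generated by the $E$-th powers of any system of local coordinates. Since $\Theta\equiv\sum_\alpha y^\alpha\Theta_\alpha(z)$ modulo $\mathfrak m_z^{[E]}$, we have
\begin{equation}\label{eqn_root}
\Theta\in\mathfrak m_z^{[E]}\iff\Theta_\alpha(z)=0\ \text{ for all }\alpha.
\end{equation}
Moreover, $\Theta_{(E-1,\dots,E-1)}(z)$ is the coefficient of $\prod_l(y_l-z_l)^{E-1}$ in the Taylor expansion of $\Theta$ at $z$.

\section{The varieties}
No homogeneity is assumed in this section.

\begin{prop}\label{prop_alg}
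There is $\delta=\delta(n)>0$ with the following property. Suppose that $h_0\in\F_p[y]$ has degree at most $\delta p$ and does not vanish on all of $D$. Then some absolutely irreducible variety $X\subset\A^N$ over $\F_p$, of dimension $n$ and degree at most $n!\,\delta^{-n}$, contains at least $\delta^nq/n!$ points of $D$ at which $h_0\ne0$.
\end{prop}

\begin{cor}\label{cor_cover}
$D$ is covered by boundedly many absolutely irreducible $n$-dimensional varieties $X_i$ over $\F_p$, each of bounded degree and with $|X_i\cap D|\gg q$.
\end{cor}
\begin{proof}
Start with $h_0=1$. If a point of $D$ is not yet covered, choose for each variety already found a polynomial of degree at most $n!\,\delta^{-n}$ that vanishes on the variety but not at the point. Take $h_0$ to be their product. Each step covers at least $\delta^nq/n!$ new points, so there are at most $n!\,\delta^{-n}$ steps.
\end{proof}

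We turn to the proof of Proposition \ref{prop_alg}. As in the polynomial method over varieties \cite{walsh}, we choose equations of successively larger degree. We fix a large constant $\Lambda=\Lambda(n)$, and then $\delta>0$ such that $\Lambda^N\delta$ is small. In this proof, the constants in $O(\cdot)$ do not depend on $\Lambda$ or $\delta$.

Let $j\le N$ be maximal such that there are $H_1,\dots,H_j\in\F_p[y]$ of degree at most $\Lambda^j\delta p$ which vanish on $D$ and have independent gradients at some $y_*\in D$ with $h_0(y_*)\ne0$. Put $d=\Lambda^j\delta p$ and $k=N-j$. By the choice of $\delta$, every quantity $O(d)$ below is less than $p/4$. Let $J$ be a $j\times j$ minor of the Jacobian matrix with $J(y_*)\ne0$. Let $X$ be the component of $\{H_1=\dots=H_j=0\}$ through the smooth rational point $y_*$. It is defined over $\F_p$, is absolutely irreducible and has dimension $k$. Write $\mu=\deg X$.

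We first discard the other components. Take $h_1\in\F_p[y]$ vanishing on them but not at $y_*$, a power $E\ge\deg h_1$ of $p$, and $\Theta=h_1(H_1\cdots H_j)^{E-1}$. Then $\Theta\notin\mathfrak m_{y_*}^{[E]}$, whereas $\Theta\in\mathfrak m_z^{[E]}$ for all $z\in D\setminus X$ with $J(z)\ne0$. Choose $\alpha$ with $\Theta_\alpha(y_*)\neq0$, and set
\[
h=h_0J\Theta_\alpha,\qquad D_0=\{z\in D:h(z)\ne0\}.
\]
Then $\deg h=O(d)$, and $y_*\in D_0\subset X$ by \eqref{eqn_root}.

At each point of $D_0$ we have local coordinates $H_1,\dots,H_j,t_1,\dots,t_k$, where the $t_l$ are translates of the $k$ variables complementary to the columns of $J$. The vector fields $\xi_l=J\,\partial/\partial t_l$ are tangent to $X$. By Cramer's rule their coefficients are polynomials of degree at most $jd$.

\begin{lemma}\label{lem_dense}
A polynomial $F\in\F_p[y]$ of degree at most $4N^2d$ that vanishes on $D_0$ vanishes on $X$.
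\end{lemma}
\begin{proof}
Suppose not, so that $k\ge1$. Let $M\ge1$ be the least order of vanishing of $F|_X$ at a point of $D_0$, attained at $z_0$. Take a power $E\ge M$ of $p$, and put $e=\lceil kE/M\rceil$ and $\Theta=(H_1\cdots H_j)^{E-1}F^e$. All the $\Theta_\alpha$ have degree $O(d)$. At any $z\in D_0$, the restriction $F^e|_X$ has order at least $kE$, so it lies in $(t_1^E,\dots,t_k^E)$. Thus $\Theta\in\mathfrak m_z^{[E]}$, and all the $\Theta_\alpha$ vanish on $D_0$.

If every $\Theta_\alpha|_X$ had order at least $k+1$ at $z_0$, then $\Theta$ would lie in $(H_1^E,\dots,H_j^E)+(t)^{(k+1)E}$ in $\F_p[[H,t]]$. The coefficient of $(H_1\cdots H_j)^{E-1}$ would then give $Me\ge(k+1)E$. But $Me<kE+M\le(k+1)E$. Replacing $F$ by a suitable $\Theta_\alpha$, we may therefore assume that $M\le k$ and $\deg F=O(d)$.

If $M\ge2$, then all $\xi_lF$ vanish on $D_0$, and one of them has least order $M-1$, because $M<p$. After fewer than $k$ such steps we have $M=1$, and still $\deg F=O(d)$. Now $hF$ vanishes on $D$, and at some point of $D_0$ its gradient is independent of those of the $H_i$. Its degree is at most $\Lambda d$ if $\Lambda$ is large enough. This contradicts the maximality of $j$.
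\end{proof}

The next lemma rests on a lower bound for the Hilbert function of the type proved in \cite{CP}.

\begin{lemma}\label{lem_count}
If $P\in\F_p[y]$ has degree at most $3N^2d$ and $P|_X\ne0$, then $P$ is nonzero at no fewer than $\mu(\delta p)^k/k!$ points of $D_0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_dense}, a polynomial of degree at most $2Nd$ that vanishes on $D_0\cap\{P\ne0\}$ vanishes on $X$. So it suffices to find $\mu(\delta p)^k/k!$ polynomials of degree at most $2Nd$ that are linearly independent on $X$. We may do this over $\overline\F_p$.

Choose general affine coordinates $(y',y'')\in\A^k\times\A^j$. The subspace $y'=0$ meets $X$ transversally in $\mu$ points $(0,c)$, at all of which $J\ne0$. For each of them write $H_i(0,y'')=\sum_lH_{il}(y'')(y_l''-c_l)$ with $\deg H_{il}\le d$, and put $e_c=\det(H_{il})$. Then $\deg e_c\le jd$, and $e_c$ is nonzero at $c$ and zero at the other $\mu-1$ points.

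Expand the $e_c$ as power series in $y'$ on the $\mu$ local sheets of $X$. The resulting $\mu\times\mu$ matrix is invertible, so the $e_c$ are linearly independent on $X$ over $\overline\F_p[y']$. Their products with the monomials in $y'$ of degree at most $Nd$ are the required polynomials.
\end{proof}

For $y\in X$ with $h(y)\ne0$ and $c\in\A^j$, let $B_{y,c}$ be the restriction of the Hessian of $\sum_ic_iH_i$ to the tangent space $T_yX$.

\begin{lemma}\label{lem_hess}
$B_{y,c}$ is nondegenerate for some $y\in D_0$ and $c\in\F_p^j$.
\end{lemma}
\begin{proof}
In the basis $\xi_1,\dots,\xi_k$, the entries of $B_{y,c}$ are linear in $c$ and have degree at most $3Nd$ in $y$. Let $\rho$ be the generic rank, and let $P(y,c)$ be a $\rho\times\rho$ minor that is not identically zero on $X\times\A^j$. Let $\cN\subset X\times\A^j$ be the smooth $N$-dimensional variety on which $hP\ne0$. Apply Lemma \ref{lem_count} to a coefficient of $P$, regarded as a polynomial in $c$ of degree at most $k$. This gives
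\begin{equation}\label{eqn_lower}
|\{(y,c)\in\cN(\F_p):y\in D\}|\ge\frac{\delta^k}{2\,k!}\,\mu p^N .
\end{equation}
It remains to show that $\rho=k$. Suppose not. Then the radicals $L$ of the forms $B_{y,c}$ make up a vector bundle of positive rank on $\cN$. We adapt the classical proof that contact loci are linear.

Consider the map $u=\sum_ic_i\nabla H_i(y)$ from $\cN$ to $\A^N$. The kernel of $du$ is mapped isomorphically onto $L$ by $dy$. The image of $du$ is orthogonal to $L$, so it equals $L^\perp$ by dimension. Let $\xi$ be a local vector field on $\cN$ with $\xi u=0$. For any vector field $\zeta$ we have $\xi(\zeta u)=[\xi,\zeta]u\in L^\perp$. Thus componentwise differentiation by $\xi$ preserves the sections of $L^\perp$, and hence those of $L$.

Near a given point, choose $\dim L$ coordinates onto which $L$ projects isomorphically. Extend a given vector of $L$ to the section $v$ on which these coordinates are constant, and take $\xi$ with $\xi u=0$ and $\xi y=v$. Then $\xi v\in L$ has these coordinates equal to zero, so $\xi v=0$. Consequently, any polynomial $R(y,u)$ vanishing on $\cN$ satisfies $(v\cdot\partial_y)^iR=\xi^iR=0$ on $\cN$ for all $i$. If $\deg R<p$, Taylor's formula gives $R(y+v,u)=0$. We apply this to the $H_i$ and to the minors of order $j+1$ of $(\nabla H_1,\dots,\nabla H_j,u)$. It follows that $y+L\subset X$, and that $u=\sum_ic_i(y')\nabla H_i(y')$ for all $y'\in y+L$ with $h(y')\ne0$. Here each $J(y')c_i(y')$ is a polynomial of degree $O(d)$.

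The {\it leaf} of a point of $\cN(\F_p)$ is the set of points of $\cN(\F_p)$ that have the same $u$ and lie over $y+L$. As $u$ is constant along $y+L$, the radical at these points contains $L$, so it equals $L$. Hence the leaves partition $\cN(\F_p)$. A rational point of $y+L$ fails to occur in the leaf only if it is a zero of a certain nonzero polynomial of degree $O(d)$. So the leaf has at least $\frac12p^{\dim L}$ points. By Lemma \ref{lem_secant}(3), at most $2p^{\dim L-1}$ of them lie over $D$. The left side of \eqref{eqn_lower} is therefore at most $(4/p)\mu p^N$, which is impossible for large $p$.
\end{proof}

The following lemma uses the equation of a tangent hyperplane as an auxiliary function, in the spirit of St\"ohr and Voloch \cite{SV}. We need a divided power of this function. Lemma \ref{lem_div} pays for the divisions by $p$.

\begin{lemma}\label{lem_dim}
We have $k\ge n$.
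\end{lemma}
\begin{proof}
Take $(z_0,c)$ as in Lemma \ref{lem_hess}. Let $H\in\Z[y]$ be a lift of $\sum_ic_iH_i$ of degree at most $d$, and put $u_l=\partial H/\partial y_l$. Define integer polynomials
\begin{align*}
\theta(y)&=\frac1p\big(H(y_1^p,\dots,y_N^p)-H(y)^p\big),\qquad S(y,z)=\sum_lu_l(y)(z_l-y_l),\\
T(y,z)&=\theta(z)-\theta(y)+\frac1p\Big(S^p-\sum_lu_l(y)^p(z_l^p-y_l^p)\Big),
\end{align*}
and use the same letters for their reductions modulo $p$. Write $m=k(p-1)/2=ip+i_0$ with $0\le i_0<p$, so that $i=v_p(m!)\le N$. Let $I$ be the polynomial of degree $N(p-1)$ that represents the indicator function of $z_0$. For $z\in D$, let $\Xi(z)$ be the coefficient of $\prod_l(y_l-z_l)^{p-1}$ in
\[
I(y)\,(H_1\cdots H_j)^{p-1}\,T(y,z)^iS(y,z)^{i_0}\in\F_p[y].
\]
We evaluate $\sum_{z\in D}h(z)\Xi(z)$ in two ways.

First fix $z\in D_0$, and restrict $S$ and $T$ to $X$, as power series in $t$. Taylor's formula for $H(z)-H(y)$ gives $S=-\frac12B_{z,c}(t,t)+(\text{terms of degree}\ge3)$. Also $T$ has no constant term. Differentiating in $y$ and using $H|_X=0$, we get
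\[
dT=S^{p-1}dS-\sum_lu_l^{p-1}(z_l-y_l)^p\,du_l .
\]
Thus $\partial T/\partial t_l=S^{p-1}\partial S/\partial t_l$ in the ring $\overline R=\F_p[t]/(t_1^p,\dots,t_k^p)$.

Lift the class of $S$ to a polynomial $\widetilde S\in\Z[t]$ with no terms of degree less than two. In the torsion-free ring $\Z[t]/(t_1^p,\dots,t_k^p)$ we have the element
\[
\widetilde S^p/p=\big(\widetilde S(t)^p-\widetilde S(t_1^p,\dots,t_k^p)\big)/p.
\]
Its image in $\overline R$ has the same constant term and the same partial derivatives as $T$, so it equals $T$. Hence $T^iS^{i_0}$ is the image of $\widetilde S^m/p^i$. This has order at least $k(p-1)$, so it equals $\kappa_z(t_1\cdots t_k)^{p-1}$ for some $\kappa_z\in\F_p$. At $z=z_0$ we may change the $t_l$ linearly and choose $\widetilde S$ with quadratic part $\sum_la_lt_l^2$, where $p\nmid a_l$. Then
\[
\kappa_{z_0}=\frac{m!}{p^i\,(((p-1)/2)!)^k}\prod_la_l^{(p-1)/2}\ne0 .
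\]
The product $(H_1\cdots H_jt_1\cdots t_k)^{p-1}$ generates the socle of $\F_p[y]/\mathfrak m_z^{[p]}$, as does $\prod_l(y_l-z_l)^{p-1}$. So $\Xi(z)$ is a nonzero multiple of $I(z)\kappa_z$, and
\begin{equation}\label{eqn_nonzero}
\sum_{z\in D}h(z)\Xi(z)=h(z_0)\Xi(z_0)\ne0 .
\end{equation}

On the other hand, expand $T^iS^{i_0}$ in powers of $\theta(z)$. The coefficient of $\theta(z)^e$ has degree at most $m-pe$ in $z$ and at most $md=O(pd)$ in $y$. Apply the statement following \eqref{eqn_root}, with $E=p$, to the coefficient of each monomial in $z$. This gives
\[
h(z)\Xi(z)=\sum_{e=0}^i\theta(z)^eR_e(z),\qquad\deg R_e\le m-pe+O(d).
\]
Since $H$ vanishes modulo $p$ on $D$, we have $\theta(z)\equiv H([z])/p\pmod p$ for $z\in D$. After lifting $R_e$, the sum of the $e$-th term over $D$ is thus the reduction of $p^{-e}\sum_{z\in D}(H^eR_e)([z])$. By Lemma \ref{lem_div} this has valuation at least
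\[
\frac n2-e-\frac{m-pe+O(d)}{p-1}\ \ge\ \frac{n-k}2-\frac{O(d)}{p-1}.
\]
If $k<n$, this is positive for every $e$, which contradicts \eqref{eqn_nonzero}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_alg}]
Lemma \ref{lem_count} gives $p^n\ge|D_0|\ge\mu(\delta p)^k/k!$, so $k\le n$ for large $p$. By Lemma \ref{lem_dim} we have $k=n$, and the same inequalities give the bounds on $\mu$ and $|D_0|$.
\end{proof}

\section{The covers}
Let $X\subset\A^N$ be an absolutely irreducible $n$-dimensional variety over a field $K\subset\CC$, and let $\nu\in K^*$. Put
\begin{equation}\label{eqn_sigma}
\cS=X\times X\times\{s:s(1+\nu s^2)\ne0\},\qquad\sigma(y,y',s)=\frac{y+\nu s^2y'}{1+\nu s^2}.
\end{equation}
Suppose that $\sigma:\cS\to\A^N$ is dominant. Let $\pi:Z\to\A^N$ be the normalization of $\A^N$ in the algebraic closure of $K(\A^N)$ in $K(\cS)$. We call $\pi$ the {\it secant cover}. The map $\sigma$ lifts to a map to $Z$ with absolutely irreducible general fibre. Since $\pi$ is finite, this lift is regular at every smooth point of $\cS$. The construction commutes with extension of $K$.

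Let $\Delta$ be the branch locus of $\pi$, that is, the set of complex points with fewer than $\deg\pi$ preimages. By purity of the branch locus, $\Delta$ is a hypersurface or is empty. We call it a {\it cylinder} if it is invariant under translation by all multiples of some nonzero vector.

Over any algebraically closed field, we say that $X$ is {\it swept by parabolas} if there is an irreducible closed subvariety $Y$ of $\A^{3n}$, with coordinates $(x,w_1,w_2)$, such that
\begin{enumerate}
\item $Y$ is invariant under $\lambda\cdot(x,w_1,w_2)=(\lambda x,\lambda w_1,\lambda^2w_2)$;
\item the maps $x$ and $w_2$ from $Y$ to $\A^n$ are dominant;
\item the map $y=(x,w)$, where $w=w_1+w_2$, sends $Y$ into $X$.
\end{enumerate}

\begin{prop}\label{prop_geo}
Suppose that $X$ is swept by parabolas over $\CC$. Then $\sigma$ is dominant, and either $\Delta$ is a cylinder or $X$ is the graph of a polynomial map of degree at most two.
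\end{prop}

For the proof we work over $\CC$, where we may take $\nu=1$. The projective variety $(Y\setminus\{0\})/\CC^*$ has two dominant rational maps to ${\mathbb P}^{n-1}$. Replacing it by a general linear section, we may assume that $\dim Y=n$. By homogeneity, there are proper closed cones $\Delta_1,\Delta_2\subset\CC^n$ outside of which $x$ and $w_2$, respectively, are finite \'etale.

\begin{lemma}\label{lem_branch}
The map $\sigma$ is dominant, and $T_{y_0}X\oplus T_{y_1}X=\CC^N$ for general $y_0,y_1\in X$. Moreover, $\Delta$ does not meet
\[
U=\{(x,w):x\notin\Delta_1,\ \text{and}\ w-w(\xi)\notin\Delta_2\text{ for all }\xi\in Y\text{ over }x\}.
\]
\end{lemma}
\begin{proof}
Compose $\sigma$ with the dominant map $(\xi,\xi',s)\mapsto(y(\xi),y(s^{-1}\cdot\xi'),s)$, where $\xi,\xi'\in Y$. The result is
\[
\frac{y(\xi)+\big(sx(\xi'),\,sw_1(\xi')+w_2(\xi')\big)}{1+s^2}.
\]
This is regular at $s=0$, where it becomes $\sigma_0(\xi,\xi')=(x(\xi),w(\xi)+w_2(\xi'))$. The map $\sigma_0$ is finite \'etale over the dense open set $U$. In particular, $\sigma(\cdot,\cdot,s)$ is dominant for general $s$, which gives the first two claims.

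The lift to $Z$ extends across $s=0$ on the smooth locus, since the coordinates of $Z$ are integral over those of $\A^N$. Thus $Z$ is a normal intermediate cover of $\sigma_0$, and so it is \'etale over $U$.
\end{proof}

Fix a general pair $y_0=(x_0,w^0)$, $y_1=(x_1,w^1)$ in $X$, and let $\ell$ be the line through $x_0$ and $x_1$. Write $(x(r),w(r))=(1-r)y_0+ry_1$. We deform this secant line to the parabolas
\[
z_c(r)=\big(x(r),\,w(r)+r(1-r)c\big),\qquad c\in\CC^n .
\]
Put $r=s^2/(1+s^2)$, with $s$ in $\Omega=\CC\setminus\{0,\pm\sqrt{-1}\}$.

\begin{lemma}\label{lem_lift}
For some ball $B$ about $0$, the map $(s,c)\mapsto z_c(r)$ lifts to a holomorphic map $\Omega\times B\to Z$.
\end{lemma}
\begin{proof}
We first show that $z_c(r)\notin\Delta$ for all small $c$ and all $r$ in fixed punctured neighbourhoods of $0$, $1$ and $\infty$.

Let $P$ be an equation of $\Delta$, and let $P_0$ be its lowest homogeneous part at $y_0$. Since $y_0$ is general, $X$ is smooth there and $P$ has constant multiplicity along $X$ near $y_0$. So $P_0$ is a nonzero form on $\CC^N/T_{y_0}X$. By Lemma \ref{lem_branch}, $X$ dominates this quotient, and hence $P_0(y_1-y_0)\ne0$. Now $z_c(r)=y_0+r\big(y_1-y_0+(0,(1-r)c)\big)$, so $P(z_c(r))\ne0$ for small $c$ and small $r\ne0$. The same argument applies at $r=1$.

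Let $r\to\infty$. Then $x(r)/r$ tends to the general vector $t=x_1-x_0$, so $x(r)\notin\Delta_1$. For each $\xi\in Y$ over $x(r)$, the point $r^{-1}\cdot\xi$ is close to one of the finitely many $\xi_t\in Y$ over $t$. Hence
\[
r^{-2}\big(w(r)+r(1-r)c-w(\xi)\big)=-c-w_2(\xi_t)+o(1).
\]
Since $t$ is general and $w_2$ is dominant, no $w_2(\xi_t)$ lies in the cone $\Delta_2$. So $z_c(r)\in U$ for small $c$ and large $r$, and Lemma \ref{lem_branch} applies.

For $c=0$, the curve $s\mapsto(y_0,y_1,s)$ in $\cS$ provides a lift. For every $s\in\Omega$, the map $\sigma(\cdot,\cdot,s)$ is a local isomorphism at $(y_0,y_1)$. It therefore gives a local section of $\pi$ through the lifted point. As $Z$ is normal, and so locally irreducible, $\pi$ is a local isomorphism at that point. Remove from $\Omega$ small discs around its four punctures, including $\infty$. On the remaining compact set, the lift extends to all small $c$. It then extends over the punctured discs by homotopy lifting, because there the curves avoid $\Delta$.
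\end{proof}

For $x\in\CC^n$ write $\Delta(x)=\{w:(x,w)\in\Delta\}$.

\begin{lemma}\label{lem_product}
There is a hypersurface $\Delta'\subset\CC^n$, possibly empty, such that
\begin{equation}\label{eqn_fibres}
\Delta(x(r))=w(r)+r(1-r)\Delta'\qquad\text{for all }r\ne0,1.
\end{equation}
\end{lemma}
\begin{proof}
The line $\ell$ is general. By Bertini's theorems for the dominant map $Z\to\CC^n$, the variety $\pi^{-1}(\ell\times\CC^n)$ is irreducible and normal; see \cite{J,K}. Pull it back by $(s,c)\mapsto z_c(r)$, which is an \'etale double cover of $(\ell\setminus\{x_0,x_1\})\times\CC^n$. We obtain a normal finite cover of $\Omega\times\CC^n$, branched exactly over the preimage of $\Delta$. Its components are permuted transitively by $s\mapsto-s$.

Let $Z_0$ be the component that contains the section of Lemma \ref{lem_lift}. Let $W$ be the normalization of the $c$-space $\CC^n$ in the algebraic closure of $\CC(c)$ in $\CC(Z_0)$. The general fibres of $Z_0\to W$ are irreducible, and they are the components of the general fibres of $Z_0\to\CC^n$. Each of them has degree $\deg(Z_0\to\Omega\times W)$ over $\Omega$. For $c$ in the Zariski dense set $B$, one component has degree one. So the finite map $Z_0\to\Omega\times W$ is birational, and hence an isomorphism. The same holds for the image of $Z_0$ under $s\mapsto-s$. Therefore the preimage of $\Delta$ is $\Omega\times\Delta'$, where $\Delta'$ is the branch locus of $W\to\CC^n$.
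\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_geo}]
Every component of $\Delta$ dominates the $x$-space, since otherwise $\Delta(x(r))=\CC^n$ for some $r\ne0,1$, contrary to \eqref{eqn_fibres}. The hypersurface $\Delta\cap(\ell\times\CC^n)$ does not contain the fibres over $x_0$ and $x_1$, so it is the closure of its part over $r\ne0,1$. Let $\Gamma$ be the cone defined by the highest homogeneous part of an equation of $\Delta'$. Letting $r\to0$ and $r\to1$ in \eqref{eqn_fibres}, we get
\[
\Delta(x_0)-w^0=\Gamma=\Delta(x_1)-w^1 .
\]
Keeping $y_1$ fixed and varying $y_0$, we conclude that $\Delta(x)=w+\Gamma$ for general $(x,w)\in X$.

If $\Gamma+v=\Gamma$ for some $v\ne0$, then the same holds for all multiples of $v$, and $\Delta$ is a cylinder. Otherwise $\Delta(x)$ determines $w$, so $X$ is the closure of the graph of a rational map $F$. For general $r$, equation \eqref{eqn_fibres} now reads
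\[
\Delta'=\frac{F(x(r))-w(r)}{r(1-r)}+\Gamma .
\]
The fraction is therefore independent of $r$. Thus $F$ is a polynomial of degree at most two on a general line, and so all its third derivatives vanish.
\end{proof}

\section{Proof of the main result}
We return to the planar function $f$, and let the $X_i$ be as in Corollary \ref{cor_cover}. In case (3) of Theorem \ref{thm_main} we translate $D$, so that the common point of the lines is $0$ and $f(0)=0$.

\begin{lemma}\label{lem_swept}
Suppose that the hypothesis of (2) or (3) holds with $C$ large enough. Then some $X_i$ is swept by parabolas over $\overline\F_p$, with $Y$ of bounded degree.
\end{lemma}
\begin{proof}
Put $e=\sum_i\deg X_i$. By B\'ezout's theorem, a parabola or line with more than $2e$ points in $D$ lies in some $X_i$.

In case (2), there are at least $(C-2e-1)p^{n-1}$ nonzero $x$ that occur with more than $2e$ values of $\lambda$. For each of them, the curve $\{(\lambda x,\lambda^2f(x))\}$ lies in some $X_i$. The points of $X_i$ whose orbit under $(x,w)\mapsto(\lambda x,\lambda^2w)$ stays in $X_i$ form a closed subset of bounded degree. If this subset is proper, it has $O(p^{n-1})$ rational points. So some $X_i$ is invariant, and we take $Y=\{(x,0,w):(x,w)\in X_i\}$. The equation $f(x)=f(x')$ has $2q-1$ solutions, so both $x$ and $w$ take $\gg q$ values on $X_i\cap D$. Hence neither image lies in a hypersurface of bounded degree, and both maps are dominant.

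In case (3), there are more than $Cp^{n-2}(p-1)$ triples $(x,w_1,w_2)$ with $x\ne0$ such that $f(\lambda x)=\lambda w_1+\lambda^2w_2$ for all $\lambda\in\F_p$. Such a triple is determined by $x$. Also $w_2$ determines $\pm x$, because $(0,w_2)$ is the midpoint of the points of $D$ over $\pm x$. Each triple belongs to one of the closed sets
\[
Y_i=\{(x,w_1,w_2):(\lambda x,\lambda w_1+\lambda^2w_2)\in X_i\text{ for all }\lambda\in\overline\F_p\}.
\]
These sets have boundedly many irreducible components, all invariant and of bounded degree. One component $Y$ contains $\gg Cp^{n-1}$ of our triples. For large $C$, this forces $x$ and $w_2$ to be dominant on $Y$.
\end{proof}

Let $X$ be the variety just found. We define $\cS$ and $\sigma$ over $\F_p$ by \eqref{eqn_sigma}.

\begin{lemma}\label{lem_corr}
For some $\nu\in\F_p^*$ we have $\big|\sum_{\cS(\F_p)}\Phi\circ\sigma\big|\gg pq^2$.
\end{lemma}
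\begin{proof}
In this proof $X$ stands for $X(\F_p)$. Let $R_r(z)$ be the number of $(y,y')\in X^2$ with $(1-r)y+ry'=z$, and put $\Psi=\sum_{r\ne0,1}\chi(r(1-r))R_r$. Let $\beta(u)=\widehat X(u)\overline{\widehat D(u)}$, so that $\beta(-u)=\overline{\beta(u)}$. Let $u$ run over representatives of the lines through $0$ on which $a$ is not identically zero. Parseval's identity and \eqref{eqn_prod} give
\begin{align*}
q^2\sum_z\Psi(z)\Phi(z)&=\sum_u\ \sum_{\substack{\lambda,\lambda'\ne0\\ \lambda+\lambda'\ne0}}\beta(\lambda u)\beta(\lambda'u)\\
&=\sum_uA_u^2-\sum_u\sum_{\lambda\ne0}|\beta(\lambda u)|^2,
\end{align*}
where $A_u=\sum_{\lambda\ne0}\beta(\lambda u)$ is real. The last double sum is at most $q^3|X|=O(q^4)$. Moreover $\sum_uA_u=q^2|X\cap D|-q|X|\gg q^3$, and there are at most $q^2/(p-1)$ terms. By the Cauchy--Schwarz inequality $\sum_uA_u^2\gg pq^4$, and so $\sum_z\Psi(z)\Phi(z)\gg pq^2$.

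The number of points of $\cS(\F_p)$ over $z$ is
\[
M_\nu(z)=\sum_{r\ne0,1}\big(1+\eta(\nu r(1-r))\big)R_r(z).
\]
If $\nu_0$ is a nonsquare, then $2\Psi=M_1+\chi(\nu_0)M_{\nu_0}$. Hence $\nu=1$ or $\nu=\nu_0$ has the required property.
\end{proof}

\begin{lemma}\label{lem_graph}
If $p$ is large enough, $X$ is the graph of a polynomial map of degree at most two over $\F_p$.
\end{lemma}
\begin{proof}
Suppose that there are counterexamples for infinitely many $p$, and take a nonprincipal ultrafilter on these primes. The ultraproduct of the fields $\overline\F_p$ is isomorphic to $\CC$, and it contains the ultraproduct $K$ of the fields $\F_p$. Since all degrees are bounded, we obtain an absolutely irreducible $X$ over $K$ that is swept by parabolas over $\CC$. Lemma \ref{lem_corr} provides an element $\nu\in K^*$. This $X$ is not the graph of a polynomial map of degree at most two, for such a map would be defined over $K$ and would descend to almost all $p$. By Proposition \ref{prop_geo}, $\Delta$ is a cylinder.

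If $P$ is a reduced equation of $\Delta$ over $K$, the directions of the cylinder are the solutions of the linear system $\partial_vP=0$. So we can choose a direction $v\in K^N$. Then $\A^N\setminus\Delta=U'\times\A^1$, with $\A^1$ in the direction $v$. In characteristic zero, every finite \'etale cover of $U'\times\A^1$ is pulled back from $U'$, and this applies to the secant cover. Also, on suitable dense open sets, $\cS\to Z$ is a morphism whose fibres are absolutely irreducible curves.

These statements involve finitely many polynomials, so they hold over $\F_p$ for almost all $p$. In the rest of the proof, implied constants may depend on the degrees of these polynomials, but not on $p$. Weil's bound for the fibres gives
\[
\sum_{\cS(\F_p)}\Phi\circ\sigma=p\sum_zm(z)\Phi(z)+O(p^{1/2}q^2),
\]
where $m(z)$ is the number of rational points of $Z$ over $z$ if $z\notin\Delta$, and $m(z)=0$ if $z\in\Delta$. The function $m$ is bounded, and it is constant on each of the $q^2/p$ lines $L$ parallel to $v$. By Parseval's identity,
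\[
\sum_L\Big|\sum_{z\in L}\Phi(z)\Big|^2=\frac p{q^2}\sum_{u\cdot v=0}|\widehat\Phi(u)|^2\le q^2 .
\]
Hence $\sum_zm(z)\Phi(z)=O(p^{-1/2}q^2)$, and $\sum_{\cS(\F_p)}\Phi\circ\sigma=O(p^{1/2}q^2)$. This contradicts Lemma \ref{lem_corr}.
\end{proof}

\begin{lemma}\label{lem_rigid}
Suppose that $f$ agrees with a polynomial map $Q$ of degree at most two on a set $A$ with $|A|\gg q$. Then $f=Q$.
\end{lemma}
\begin{proof}
After subtracting an affine map from both, we may assume that $Q$ is of DO type. We claim that $Q$ is planar. If not, its polar form vanishes at some pair of nonzero vectors $(t,t')$. Two applications of the Cauchy--Schwarz inequality give at least $(|A|/q)^4qp^2$ triples $(x,\lambda,\lambda')$ for which $x$, $x+\lambda t$, $x+\lambda't'$ and $x+\lambda t+\lambda't'$ all lie in $A$. One of them has $\lambda\lambda'\ne0$, and this contradicts the planarity of $f$.

Let $\Phi_Q$ be the function that Lemma \ref{lem_secant} attaches to $Q$. Taking $r=1/2$, we find
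\[
\Phi_Q(x,w)=\varphi(w-Q(x)),\qquad\varphi(w)=|Q^{-1}(w)|-1 .
\]
Here $\varphi$ describes the Paley type set studied in \cite{WQWX}. We have $\widehat\varphi(0)=0$, and for $a\ne0$ the value $\widehat\varphi(a)=\pm\gamma^n$ is the Gauss sum of a nondegenerate quadratic form. It follows that $\varphi(\lambda w)=\chi(\lambda)\varphi(w)$ for $\lambda\ne0$.

Next we compare $\Phi$ with $\Phi_Q$. Over a line $\ell\subset\F_p^n$ of direction $t$, the graph of $Q$ is a parabola in the plane
\[
\Pi_\ell=\{(x,Q(x)+\lambda Q(t)):x\in\ell,\ \lambda\in\F_p\}.
\]
These $O(q^2/p^2)$ planes cover the set $\{\Phi_Q=1\}$. By Chebyshev's inequality, all but a proportion $O(1/p)$ of the lines $\ell$ have $|A\cap\ell|\gg p$. For such a line, the points over $A\cap\ell$ span $\gg p^2$ secants in $\Pi_\ell$. Any $M$ distinct lines of an affine plane of order $p$ miss at most $p^3/M$ points, since the number of these lines through a random point has mean $M/p$ and variance at most $M/p$. So our secants cover all but $O(p)$ points of $\Pi_\ell$, and $\Phi=\Phi_Q$ on them by Lemma \ref{lem_secant}. Thus $\Phi=1$ at all but $O(q^2/p)$ points of $\{\Phi_Q=1\}$. By Lemma \ref{lem_secant}(2), $\Phi$ and $\Phi_Q$ differ at only $O(q^2/p)$ points.

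Call a triple $(y,y',r)$, with distinct $y,y'\in D$ and $r\ne0,1$, {\it bad} if
\[
\Phi_Q(ry+(1-r)y')\ne\chi(r(1-r)).
\]
By Lemma \ref{lem_secant} and the last paragraph, there are $O(q^2)$ bad triples. Suppose that $y$ lies over a point $x$ with $e=f(x)-Q(x)\ne0$, and that $y'$ lies over $x'\in A$. Then
\[
\Phi_Q(ry+(1-r)y')=\chi(r(1-r))\,\varphi\Big(Q(x-x')+\frac e{1-r}\Big).
\]
Parseval's identity gives $\sum_w\big|\sum_\lambda\varphi(w+\lambda e)\big|^2\le pq$. Since $Q$ is at most two-to-one, the sum of the last factor over $x'\in A$ and $r$ is $O(p^{1/2}q)$. So each such $x$ gives $\gg pq$ bad triples, and $f$ differs from $Q$ at only $O(q/p)$ points. If $f\ne Q$, this contradicts Proposition \ref{prop_alg}, with $h_0$ a suitable coordinate of $w-Q(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
In cases (2) and (3), Lemmas \ref{lem_swept} and \ref{lem_graph} show that $f$ agrees with a polynomial map of degree at most two at $\gg q$ points. By Lemma \ref{lem_rigid}, $f$ is quadratic.

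Now let $f$ be homogeneous with exponent $d$. As observed in \cite{feng}, restricting $f$ to a line through $0$ shows that $\lambda\mapsto\lambda^d$ is planar over $\F_p$. Planar functions over $\F_p$ are quadratic \cite{gluck,hiramine,rs}, so $\lambda^d=\lambda^2$ on $\F_p$. Thus all $pq$ pairs satisfy the equation in (2), and $f$ is quadratic. Homogeneity removes its affine part, so $f$ is of DO type.
\end{proof}

\begin{remark}\label{rem_end}
Section 3 and Lemmas \ref{lem_corr} and \ref{lem_rigid} apply to every planar function. The hypotheses of Theorem \ref{thm_main} serve only to provide the parabolas in Proposition \ref{prop_geo}, where their main role is to control the secant cover as $r\to\infty$ in Lemma \ref{lem_lift}. We have not obtained this control for an arbitrary planar function.
\end{remark}

\end{document}
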